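\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\zq}{z^{\odot q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Irreducibility of the Bloch Variety by Counting Roots]{Irreducibility of the Bloch Variety for Finite-Range Operators by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
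We give a short proof of the theorem of Fillman, Liu, and Matos on the irreducibility of the Bloch variety of periodic finite-range Schr\"odinger operators. The proof counts the roots of a factor of the dispersion polynomial in a family of disjoint discs. The same count gives the optimal hypothesis: irreducibility holds for all complex potentials of a given period if and only if the hopping vectors and the periods together generate $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Main Theorem}
This paper concerns the operators $H=A+V$ on $\ell^2(\Z^d)$ given by
\[
[H\psi]_m=\sum_{l\in\Z^d}a_{m-l}\psi_l+V_m\psi_m .
\]
The hopping sequence $a:\Z^d\to\C$ has finite support. The potential $V:\Z^d\to\C$ is $q$-periodic for some $q\in\N^d$, meaning that it is invariant under the lattice $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$. Self-adjointness is not assumed.

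Put $Q=q_1\cdots q_d$, and identify the cell $W=\Z^d\cap\prod_j[0,q_j)$ with the group $\Z^d/\Gamma$. Write $\odot$ for the coordinatewise product. For a Laurent polynomial $g$ in $z=(z_1,\ldots,z_d)$ and $n\in W$, set
\[
g_n(z)=g(\mu_n\odot z),\qquad \mu_n=(e^{2\pi i n_1/q_1},\ldots,e^{2\pi i n_d/q_d}).
\]
The symbol of $A$ is
\[
p(z)=\sum_{l\in\Z^d}a_lz^{-l}.
\]
The degree of the monomial $z^\alpha=z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ is $\alpha_1+\cdots+\alpha_d$, and $h$ denotes the sum of the terms of $p$ of least degree. Fillman, Liu, and Matos \cite{FLM} work under two assumptions:
\begin{enumerate}
\item[($A_1$)] $\deg h<0$;
\item[($A_2$)] $h_n\neq h_m$ for all distinct $n,m\in W$.
\end{enumerate}
Our purpose is to give a simple proof of their theorem. The terms used in it are defined in Section~\ref{sec:context}.

\begin{theorem}[{\cite[Theorem~1.1]{FLM}}]\label{t:bloch}
Under $(A_1)$ and $(A_2)$, the Bloch variety of $A+V$ is irreducible modulo periodicity for every $q$-periodic $V$.
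\end{theorem}

\begin{remark}
Some comments on the proof are in order.
\begin{enumerate}
\item The Bloch variety is cut out by a polynomial $\cP$ of degree $Q$ in the energy $\lambda$, whose roots lie in $Q$ discs of fixed radius centered at the free eigenvalues $p_n(z)$. For $z$ on a suitable torus, these discs are disjoint. Moving within the torus from $z$ to $\mu_n\odot z$ carries the zeroth disc to the $n$th and returns every factor of $\cP$ to itself. Hence a factor has equally many roots in all the discs, and its degree is a multiple of $Q$.
\smallskip
\item In \cite{FLM}, Theorem~\ref{t:bloch} is deduced from a more general statement about Laurent polynomials. We prove that statement in full as Theorem~\ref{mainthm}. Its entire proof is Section~\ref{sec:proof}, and the only tool is the argument principle.
\end{enumerate}
\end{remark}

If some of the discs are allowed to coincide, the same count shows exactly when the conclusion holds. The next result is not needed for Theorem~\ref{t:bloch}.

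\begin{theorem}\label{t:sharp}
Given $A$ and $q$, the following are equivalent.
\begin{enumerate}
\item[(a)] The set $\Gamma\cup\supp a$ generates the group $\Z^d$.
\item[(b)] The dispersion polynomial of $A+V$ is irreducible in $\C[z_1^{\pm1},\ldots,z_d^{\pm1},\lambda]$ for every $q$-periodic $V$.
\item[(c)] The Bloch variety of $A+V$ is irreducible modulo periodicity for every $q$-periodic $V$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{c:connected}
If $\supp a$ generates $\Z^d$, that is, if the graph underlying $A$ is connected, then the Bloch variety of $A+V$ is irreducible modulo periodicity for all periods $q$ and all $q$-periodic $V$.
\end{coro}

\subsection{Definitions and Context}\label{sec:context}
Let $\C^\star=\C\setminus\{0\}$. For $z\in(\C^\star)^d$, the difference operator $H$ preserves the $Q$-dimensional space
\[
\scrH(z,q)=\{\psi:\Z^d\to\C \;:\; \psi_{m+j\odot q}=z^j\psi_m \text{ for all } m,j\in\Z^d\}.
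\]

\begin{definition}
The \emph{dispersion polynomial} $\cP(z,\lambda)$ is the determinant of $H-\lambda$ on $\scrH(z,q)$. The \emph{Bloch variety} is the analytic set
\[
B(H)=\{(k,\lambda)\in\C^d\times\C:\cP(e^{2\pi ik_1},\ldots,e^{2\pi ik_d},\lambda)=0\}.
\]
It is \emph{irreducible modulo periodicity} if the translations $(k,\lambda)\mapsto(k+m,\lambda)$, $m\in\Z^d$, act transitively on its irreducible components.
\end{definition}

For the discrete Laplacian in two and three dimensions, irreducibility results were obtained through compactifications by B\"attig \cite{B88,B92} and by Gieseker, Kn\"orrer, and Trubowitz \cite{GKT}. Liu \cite{Liu22} treated all dimensions by means of lowest degree components. Background and applications can be found in Kuchment's survey \cite{Kuchment}.

The proof in \cite{FLM} develops the method of \cite{Liu22}. It inverts $\lambda$, clears denominators, adjusts the weight of the new variable, and passes to the lowest degree component. That component is shown to be irreducible by splitting it, on a cover, into irreducible and pairwise coprime factors. A comparison of degrees then transfers irreducibility back to $\cP$. The method was adapted to Fermi varieties in \cite{FLM2}. Faust and Lopez Garcia \cite{FLG} recast it in terms of faces of Newton polytopes and extended it to graphs with several vertex orbits. These arguments all go through the irreducibility of an auxiliary polynomial. Ours needs no such polynomial, and it uses none of the lemmas of \cite{FLM}.

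The ingredients of our proof have their own history. Taking the quasi-momentum far into the complex domain, so that the potential becomes a small perturbation, is the idea of Thomas \cite{Thomas}; see Filonov and Kachkovskiy \cite{FK} for its use with discrete operators. Counting roots in disjoint discs by continuity goes back at least to Gershgorin \cite{Gershgorin}. The closest argument we know is Liu's recent proof \cite{Liu26} of irreducibility for the continuum operator $-\Delta+V$. There, too, the free eigenvalues are separated along an irrational imaginary direction \cite[Lemma~4.1]{Liu26}, and real displacements of the quasi-momentum are used to compare their translates. Liu constructs a holomorphic eigenvalue branch and shows, using a projection theorem for analytic components, that a translate of every component contains it. That paper does not treat finite-range operators. Here we construct no branch and compute only the degree of a factor. The eigenvalues therefore need not be fully separated, which is essential for Theorem~\ref{t:sharp}.

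Condition (a) says that the quotient by $\Gamma$ of the graph underlying $A$ is connected. For general nontrivial periodic graphs, Faust and Liu \cite{FL} proved that connectedness of the quotient is equivalent to irreducibility for \emph{generic} edge weights and potentials. Li \cite{Li} settled the case of fixed weights and generic potentials. Theorem~\ref{t:sharp} is limited to translation-invariant hopping, but it covers \emph{every} choice of hopping and potential. We have not found it in the literature.

Section~\ref{sec:main} states two results on polynomials, which are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}. Section~\ref{sec:floquet} supplies the standard link with operators, and Section~\ref{sec:examples} deduces the theorems above and gives examples.

\section{Main Result}\label{sec:main}

Let $\cR=\C[z_1^{\pm1},\ldots,z_d^{\pm1}]$. The units of $\cR$ are the nonzero monomials $cz^\alpha$. Write $\zq=(z_1^{q_1},\ldots,z_d^{q_d})$, so that $(\mu_n\odot z)^{\odot q}=\zq$. For $g=\sum c_\alpha z^\alpha\in\cR$ and $n,m\in W$, we have
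\begin{equation}\label{eq:diff}
g_n(z)-g(z)=\sum_\alpha c_\alpha(\mu_n^\alpha-1)z^\alpha,
\qquad
g_n(z)-g_m(z)=(g_{n-m}-g)(\mu_m\odot z).
\end{equation}

Fix $p\in\cR$. We consider any $\cP\in\cR[\lambda]$ for which
\begin{equation}\label{eq:form}
\cP(\zq,\lambda)=\prod_{n\in W}(p_n(z)-\lambda)+\sum_{X\subsetneq W}C_X\prod_{n\in X}(p_n(z)-\lambda)
\end{equation}
with constants $C_X\in\C$. The leading term of $\cP$ in $\lambda$ is $(-\lambda)^Q$. In \cite{FLM}, the hypothesis is that the right side of \eqref{eq:form} is invariant under all the maps $z\mapsto\mu_n\odot z$. This describes the same class, since by \eqref{eq:diff} invariance means that all exponents of $z$ belong to $\Gamma$.

\begin{theorem}[{\cite[Theorem~2.6]{FLM}}]\label{mainthm}
Suppose that $\cP$ satisfies \eqref{eq:form} and that $p$ satisfies $(A_1)$ and $(A_2)$. Then $\cP$ is irreducible in $\cR[\lambda]$. It is also irreducible as a Laurent polynomial in $(z,\lambda)$, in the sense that in every factorization $\cP=fg$, one factor is a monomial.
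\end{theorem}

Assumption $(A_2)$ implies that the $p_n$ are distinct, and this alone turns out to be enough.

\begin{theorem}\label{sharpthm}
The conclusions of Theorem~\ref{mainthm} hold whenever $\cP$ satisfies \eqref{eq:form} and the Laurent polynomials $p_n$, $n\in W$, are pairwise distinct.
\end{theorem}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

Let $\cP=fg$. After moving a power of $\lambda$ from one factor to the other if necessary, we have $f,g\in\cR[\lambda]$. Their leading coefficients multiply to $(-1)^Q$, so both are monomials, and we may take $f$ monic. It suffices to prove that
\begin{equation}\label{eq:goal}
Q \text{ divides } \deg_\lambda f,
\end{equation}
for then one of $f,g$ has degree zero in $\lambda$ and equals its leading coefficient.

\medskip
\noindent\emph{Step 1: The roots lie in $Q$ discs.}
Put
\[
R=1+\sum_X|C_X|,\qquad D(z)=\{\lambda\in\C:|\lambda-p(z)|<R\}.
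\]
Suppose that $|p_n(z)-\lambda|\ge R$ for all $n$. Since every $X$ omits at least one index, the sum in \eqref{eq:form} has modulus at most $(R-1)/R$ times that of the full product, and so $\cP(\zq,\lambda)\neq0$. Hence every root of $f(\zq,\cdot)$ lies in one of the discs $D(\mu_n\odot z)$, $n\in W$.

\medskip
\noindent\emph{Step 2: On a suitable torus, the discs are disjoint.}
By $(A_1)$, we can choose $w\in\R^d$ near $(-1,\ldots,-1)$, with rationally independent coordinates, such that $\langle w,\alpha\rangle>0$ for every exponent $\alpha$ of $h$. The torus
\[
T_t=\{z\in\C^d:|z_j|=e^{tw_j}\text{ for }1\le j\le d\}
\]
is connected and invariant under each map $z\mapsto\mu_n\odot z$. On it, $|z^\alpha|=e^{t\langle w,\alpha\rangle}$, and distinct monomials have distinct rates $\langle w,\alpha\rangle$. For $n\ne0$, the polynomial $p_n-p$ includes the terms of $h_n-h$, which is nonzero by $(A_2)$. Its largest rate is therefore positive and is attained by just one term, so $\min_{T_t}|p_n-p|\to\infty$ as $t\to\infty$. Fix $t$ so that all these minima exceed $2R$. By \eqref{eq:diff}, the discs $D(\mu_n\odot z)$ then have disjoint closures for every $z\in T_t$.

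\medskip
\noindent\emph{Step 3: Each disc contains equally many roots of $f$.}
Let $z\in T_t$. By Steps 1 and 2, no root of $f(\zq,\cdot)$ lies on $\partial D(z)$. The number of roots in $D(z)$, counted with multiplicity, is thus
\[
N(z)=\frac1{2\pi i}\oint_{\partial D(z)}\frac{\partial_\lambda f(\zq,\lambda)}{f(\zq,\lambda)}\,d\lambda .
\]
This is a continuous integer-valued function on $T_t$, so it is a constant $N$. Replacing $z$ by $\mu_n\odot z$ does not change the polynomial $f(\zq,\cdot)$. Adding up its roots disc by disc, we get
\[
\deg_\lambda f=\sum_{n\in W}N(\mu_n\odot z)=QN,
\]
which proves \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{sharpthm}}\label{sec:sharp}

Again it suffices to prove \eqref{eq:goal} for a monic factor $f$ of $\cP$. There may now be no torus that separates all the discs, so we use one torus for each prime. Fix a prime $\ell$. We will find an integer $\kappa$, not divisible by $\ell$, such that $Q$ divides $\kappa\deg_\lambda f$. As $\ell$ is arbitrary, this gives \eqref{eq:goal}.

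Write $p=\sum_{\alpha\in E}c_\alpha z^\alpha$ with all $c_\alpha\ne0$. Choose $\beta_1,\ldots,\beta_r\in E$ whose residues modulo $\ell$ form a basis for the span of $E$ in $(\Z/\ell\Z)^d$. These vectors are linearly independent over $\R$, because their matrix has an $r\times r$ minor that is nonzero modulo $\ell$. The inequalities $\langle w,\beta_i\rangle>0$, $1\le i\le r$, therefore define a nonempty open subset of $\R^d$. Pick $w$ in it with rationally independent coordinates, and define $T_t$ as before. Put
\[
u(z)=\sum_{\alpha\in E,\ \langle w,\alpha\rangle>0}c_\alpha z^\alpha,\qquad K=\{n\in W:u_n=u\},\qquad \kappa=|K|.
\]

The set $K$ is a subgroup of $W$. If $\ell$ divided $\kappa$, then $K$ would contain an element $n$ of order $\ell$. The character $\alpha\mapsto\mu_n^\alpha$ would be trivial on $\ell\Z^d$, and by \eqref{eq:diff} also on each $\beta_i$, since these are exponents of $u$. It would then be trivial on $E$, giving $p_n=p$, contrary to the hypothesis. So $\ell$ does not divide $\kappa$.

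Let $D'(z)$ be the open disc with center $u(z)$ and radius $R+\sum|c_\alpha|$. For $t\ge0$ and $z\in T_t$, we have $|p(z)-u(z)|\le\sum|c_\alpha|$, and hence $D(z)\subseteq D'(z)$. By Step~1, which used no assumption on $p$, the discs $D'(\mu_n\odot z)$ cover the roots of $f(\zq,\cdot)$. For $n\notin K$, the polynomial $u_n-u$ is nonzero and its terms have distinct positive rates, so $\min_{T_t}|u_n-u|\to\infty$. Thus we can fix $t$ so large that, for all $z\in T_t$, the discs $D'(\mu_n\odot z)$ and $D'(\mu_m\odot z)$ coincide if $n-m\in K$ and have disjoint closures otherwise.

In particular, no root lies on $\partial D'(z)$. As in Step~3, the number of roots of $f(\zq,\cdot)$ in $D'(z)$ is a constant $N'$ on $T_t$. Summing over $n\in W$ now counts each disc $\kappa$ times, so $\kappa\deg_\lambda f=QN'$. \qed

\section{Floquet Theory for Finite-Range Operators}\label{sec:floquet}

The two facts in this section are standard and are also used in \cite{FLM}. We include the proofs for completeness. From now on, $\cP$ is the dispersion polynomial of $H=A+V$ and $p$ is the symbol of $A$.

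\begin{prop}\label{p:floquet}
The dispersion polynomial belongs to $\cR[\lambda]$ and satisfies \eqref{eq:form}.
\end{prop}

\begin{proof}
In the coordinates $(\psi_m)_{m\in W}$ on $\scrH(z,q)$, the matrix of $H$ has entries
\[
V_m\delta_{m,m'}+\sum_{j\in\Z^d}a_{m-m'-j\odot q}\,z^j,
\]
where the subscript of $a$ is computed in $\Z^d$. Hence $\cP\in\cR[\lambda]$.

The functions $m\mapsto\mu_n^m$, $n\in W$, are the characters of $\Z^d/\Gamma$, so they form a basis for the $q$-periodic functions. It follows that $V_m=\sum_{l\in W}v_l\mu_l^m$ for some constants $v_l$, and that the plane waves $\phi^{(n)}_m=\mu_n^mz^m$ form a basis of $\scrH(\zq,q)$. They satisfy
\[
A\phi^{(n)}=p_n(z)\phi^{(n)},\qquad V\phi^{(n)}=\sum_{l\in W}v_l\,\phi^{(n+l)}.
\]
Therefore $\cP(\zq,\lambda)=\det\big(\diag(p_n(z)-\lambda)+M\big)$, where $M=(v_{n-n'})_{n,n'\in W}$ is constant. Multilinearity of the determinant gives \eqref{eq:form}, with $C_X$ the principal minor of $M$ indexed by $W\setminus X$.
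\end{proof}

\begin{prop}\label{p:cover}
If $\cP$ is irreducible in $\cR[\lambda]$, then $B(H)$ is irreducible modulo periodicity.
\end{prop}

\begin{proof}
We use two textbook results. An irreducible complex algebraic variety, and hence also its regular locus, is connected in the classical topology \cite[Chapter~VII, \S2]{Shafarevich}. The irreducible components of an analytic set are the closures of the connected components of its regular locus \cite[\S5.4]{Chirka}.

The zero set $Z$ of $\cP$ in $(\C^\star)^d\times\C$ is an irreducible variety, so $Z_{\rm reg}$ is connected. The map $(k,\lambda)\mapsto(e^{2\pi ik_1},\ldots,e^{2\pi ik_d},\lambda)$ restricts to a covering $B(H)_{\rm reg}\to Z_{\rm reg}$ whose fibers are $\Z^d$-orbits. Every connected component of $B(H)_{\rm reg}$ meets every fiber. Thus $\Z^d$ acts transitively on these components, and so on their closures.
\end{proof}

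\section{Proofs of Theorems~\ref{t:bloch} and~\ref{t:sharp} and Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{t:bloch}]
By Proposition~\ref{p:floquet} and Theorem~\ref{mainthm}, $\cP$ is irreducible in $\cR[\lambda]$. Now apply Proposition~\ref{p:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $L$ be the group generated by $\Gamma\cup\supp a$. By \eqref{eq:diff}, $p_n=p$ exactly when the character $\alpha\mapsto\mu_n^\alpha$ is trivial on $L$. Under (a) this forces $n=0$, so the $p_n$ are pairwise distinct, and (b) follows from Proposition~\ref{p:floquet} and Theorem~\ref{sharpthm}. Proposition~\ref{p:cover} shows that (b) implies (c).

Suppose that (a) fails, and let $V$ be the indicator function of $L$. This potential is $q$-periodic and commutes with $A$. For $k\in\C^d$, put
\[
z(k)=(e^{2\pi ik_1/q_1},\ldots,e^{2\pi ik_d/q_d}),\qquad \phi_m=z(k)^m .
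\]
Then $(1-V)\phi$ and $V\phi$ are nonzero eigenvectors of $H$ in $\scrH(z(k)^{\odot q},q)$, with eigenvalues $p(z(k))$ and $p(z(k))+1$. The graphs of these two entire functions of $k$ are irreducible hypersurfaces contained in the hypersurface $B(H)$, so they are components of it. The integer translates of the first are the graphs of the functions $p_n(z(k))$. None of these is the second graph, since $p_n$ and $p+1$ have different constant terms. Hence (c) fails.
\end{proof}

Corollary~\ref{c:connected} is the case in which (a) holds for every $q$. It applies to the three examples of \cite{FLM}, namely the Laplacians on $\Z^d$, on the triangular lattice, and on the extended Harper lattice, because in each case $\supp a$ contains the standard basis. For the extended Harper lattice, \cite{FLM} requires coprime periods; that restriction was removed earlier by Faust and Lopez Garcia \cite{FLG}, who used a different face of the Newton polytope.

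Changing the face does not always restore $(A_2)$. Take $d=1$, $q$ even, and
\[
p(z)=z^{-2}+z^{-1}+z+z^2 .
\]
Both extreme terms are invariant under $z\mapsto-z$, so neither satisfies $(A_2)$. Corollary~\ref{c:connected} nevertheless applies.

Finally, take $d=1$, $q=6$, and $p(z)=z^2+z^{-3}$. This example shows why Section~\ref{sec:sharp} works with one prime at a time. The differences $p_2-p$ and $p_3-p$ are multiples of $z^2$ and $z^{-3}$, respectively, so they are never large together. On a large circle, the count shows that $3$ divides the degree of every factor. On a small circle, it shows that $2$ does. Together the two counts give irreducibility.

\end{document}
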